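# Closed-form momentum correlations of the Hawking effect in a driven-dissipative quantum fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of one transcritical polariton flow have resolved the Hawking–partner and Hawking–witness correlations in momentum space and found them comparable. Here, we derive the correlation map analytically for a stable horizon of any shape, in the limit where the decay length and the detection windows are long compared with the horizon. We obtain the weight and line shape of all eight traces with a controlled error. An exact identity decides which channel is stronger, and at low frequency both strengths are explicit. In that regime the witness dominates for smooth horizons and can vanish for abrupt ones. Negative correlations arise from interference with the mean field and also occur in classical states. Finally, at low frequency the Hawking mode is generically separable from each interior mode while entangled with the two together, even for a bath in vacuum.

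---

An acoustic horizon in a quantum fluid emits three modes at each frequency: Hawking radiation (HR), its negative-norm partner (dn), and a positive-norm witness (down) [1,2]. Gil de Oliveira *et al.* [3] recently separated the HR–dn and HR–down correlations in a truncated Wigner simulation of a polariton fluid. They found comparable amplitudes, argued that this is generic unless the horizon is adiabatic, and read the negative sign of the HR–dn trace as a signature of vacuum pair creation.

For closed fluids, analytical results cover momentum correlations [4,5], tripartite entanglement [6], and gapless low-frequency scattering on arbitrary profiles [7]. They do not carry over to polaritons, because photon loss populates the Bogoliubov modes by an amount that stays finite as the loss rate vanishes [8]. This population is understood in homogeneous fluids [8,9]. Its relevance to horizons has been noted [10,11], but to our knowledge the resulting momentum correlations have not been derived.

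Here, we derive them within Bogoliubov theory. We obtain (i) the correlation map for an arbitrary horizon; (ii) a necessary and sufficient condition for the witness channel to dominate; (iii) the origin of the sign and shape of the traces; and (iv) a proof that the witness mode can be indispensable for observing entanglement. Derivations are given in the Supplemental Material (SM).

*Acoustic horizon in a lossy fluid.*—We use the model of Ref. [3] with $\hbar=m^*=k_B=1$. Fluctuations $\Phi=(\delta\psi,\delta\psi^\dagger)^T$ around a stationary mean field $\psi_0$, of density $n$ and velocity $v$, obey

$$
\partial_t\Phi=-\Big(i\mathcal L+\frac\gamma2\Big)\Phi+\sqrt\gamma\,\Xi,\qquad
\mathcal L=\begin{pmatrix}H&g\psi_0^2\\-g\psi_0^{*2}&-H\end{pmatrix}.\tag{1}
$$

Here $H=-\partial_x^2/2+V-\delta_0+2gn$, $\delta_0$ is the pump detuning, $\gamma$ is the loss rate, and $\Xi$ is vacuum white noise. The pump holds $\psi_0$ fixed when $\gamma$ is varied.

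Inside a finite core around $x=0$, $V$ and $\psi_0$ are arbitrary bounded functions. In the upstream and downstream regions $\alpha=\mathrm U,\mathrm D$, $V$ is constant and $\psi_0=\sqrt{n_\alpha}e^{i\theta_\alpha}$, with $\theta_\alpha=v_\alpha x+\phi_\alpha$ and $v_\alpha>0$. We write $c^2=gn$ and assume a gapped spectrum, $\mu_\alpha\equiv c_\alpha^2+V_\alpha+v_\alpha^2/2-\delta_0>0$.

The two branches, of norm $\pm1$, have frequencies and spinors

$$
\omega^\pm=v_\alpha q\pm\Omega,\qquad
\chi^+=\begin{pmatrix}\sqrt{1+N}\\-\sqrt N\end{pmatrix},\qquad
\chi^-=\begin{pmatrix}-\sqrt N\\\sqrt{1+N}\end{pmatrix},\tag{2}
$$

where $\Omega^2=E^2-c_\alpha^4$, $E=q^2/2+c_\alpha^2+\mu_\alpha$, and $\nu\equiv N+\frac12=E/2\Omega$. At weak loss, $N(q)$ is the occupation of a Bogoliubov mode in a homogeneous fluid [8].

*Three-mode scattering with populated inputs.*—For $\omega_{\min}<\omega<\omega_{\max}$, the scattering matrix $S$ of $\mathcal L$ maps the incoming channels (in, p, d) to the outgoing channels (HR, down, dn). The channels in and HR lie upstream, and the other four lie downstream. One has $S^\dagger\eta S=\eta=\mathrm{diag}(1,1,-1)$ [2].

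Channel $j$ has wavevector $q_j$, group velocity $u_j$, norm $\eta_j$ and spinor $\chi_j$. The horizon enters the fluctuation correlations only through

$$
\Sigma=S\,\mathrm{diag}(\nu_{\rm in},\nu_{\rm p},\nu_{\rm d})\,S^\dagger .\tag{3}
$$

*Closed-form momentum correlations.*—Consider real windows $w(x)=L^{-1/2}W(x/L)$, where $W$ has compact support and bounded variation. This includes Hann windows that overlap the horizon. For $q=q_j+O(1/L)$, define the windowed mode

$$
b_j=\eta_j\int_\alpha dx\,w_j(x)\,e^{-iqx}\,\chi_j^T\sigma_z e^{-i\theta_\alpha\sigma_z}\Phi(x),\tag{4}
$$

where the integral runs over the half-line containing channel $j$. For negative norm, $b_j$ is a creation operator. Its envelope, as a function of the time of flight $\tau=x/u_j$, is

$$h_j(\tau)=\sqrt{|u_j|}\,w_j(u_j\tau)\,e^{i(q-q_j)u_j\tau}.$$

Our central result is that, for $L\to\infty$ at any fixed $\gamma L$, outgoing modes have the equal-time covariance

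$$
\tfrac12\langle\{b_i,b_j^\dagger\}\rangle=\int_0^\infty\! d\tau\,h_i^*h_j\Big[e^{-\gamma\tau}\Sigma_{ij}+(1-e^{-\gamma\tau})\,\nu_i\delta_{ij}\Big]+O\big(\sqrt K\,L^{-1/4}\big).\tag{5}
$$

This holds away from band edges and poles of $S$ [SM I, II]. The constant $K$ is the largest stationary variance of any normalized fluctuation mode. It stays bounded as $\gamma\to0$ if the lossless flow is stable, $\sup_t\|e^{i\mathcal Lt}\|<\infty$, which we assume.

A detector measures the windowed photon modes $\psi_{\rm U}(k')$ and $\psi_{\rm D}(k)$. Each channel $j\in\{\text{down},\text{dn}\}$ produces four traces, near $k'=v_{\rm U}\pm q_{\rm HR}$ and $k=v_{\rm D}\pm q_j$. Label these two signs $s$ and $s'$, and let $\chi^{(s)}$ be the upper spinor component for $s=+$ and the lower one for $s=-$.

Let $\Delta=\omega_{\rm HR}-\omega_j$ be the frequency mismatch of the two selected modes. Equation (5) gives the field correlator

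$$
X=e^{i(s\phi_{\rm U}-s'\phi_{\rm D})}\chi_{\rm HR}^{(s)}\chi_j^{(s')}\,\Sigma_{{\rm HR},j}\sqrt{|u_{\rm HR}u_j|}\int_0^\infty\! d\tau\,w_{\rm U}(u_{\rm HR}\tau)\,w_{\rm D}(u_j\tau)\,e^{-(\gamma+i\Delta)\tau}.\tag{6}
$$

Away from crossings with other traces, the observable of Ref. [3] is then [SM III]

$$
\delta g_2=\frac{2\,\mathrm{Re}(\beta_{\rm U}^*\beta_{\rm D}X)+|X|^2}{\mathcal I_{\rm U}\,\mathcal I_{\rm D}}.\tag{7}
$$

Here $\mathcal I_{\rm U,D}$ are the mean photon numbers of the two modes, and $\beta_{\rm U,D}$ are their mean amplitudes, conjugated when the corresponding sign is negative.

*Relative strength of the two channels.*—Once the window, spinor and mean-field factors are divided out, the strength of channel $j$ is $|\Sigma_{{\rm HR},j}|$. Set $R=|S_{\rm HR,in}|^2$, $P=|S_{\rm HR,p}|^2$ and $B=|S_{\rm HR,d}|^2$. For every profile and throughout the Hawking band [SM IV],

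$$
|\Sigma_{\rm HR,dn}|^2-|\Sigma_{\rm HR,down}|^2=BR(\nu_{\rm in}+\nu_{\rm d})^2+BP(\nu_{\rm p}+\nu_{\rm d})^2-RP(\nu_{\rm in}-\nu_{\rm p})^2.\tag{8}
$$

In a closed fluid with vacuum inputs, all $\nu$ equal $\frac12$. The right side is then $B(1+B)$, so the witness never dominates. With loss, the witness dominates exactly when the last term outweighs the other two. That term describes ordinary scattering of phonons created by the bath and requires no pair creation at the horizon.

Both strengths become explicit at low frequency. Suppose that $n>0$, that the current $nv$ is uniform, and that $v_{\rm U}<c_{\rm U}$ and $v_{\rm D}>c_{\rm D}$. The relation $(H-gn)\psi_0=\mu(x)\psi_0$ then defines a real function $\mu(x)$, equal to $\mu_\alpha$ outside the core. We take $\omega\propto\epsilon$ and $\mu\propto\epsilon^2$ at fixed $\psi_0$, with $\epsilon\to0$ and $\omega/\omega_{\min}$ tending to any value above 1.

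Following Ref. [7], let $z(x)$ be the real solution of $(nz')'=4n(c^2-v^2)z$ that decays upstream. Downstream it is a sinusoid of wavevector $q_0=2\sqrt{v_{\rm D}^2-c_{\rm D}^2}$, which we normalize to unit amplitude. Define $I_n=\int nz\,dx$ and $I_v=\int vz\,dx$, regularized by $e^{-0^+|x|}$, and

$$
G=\frac{I_n}{I_v},\qquad T_H=\frac{n_{\rm D}q_0}{16I_nI_v}.\tag{9}
$$

These are the acoustic admittance of the horizon and its low-frequency Hawking temperature. We assume $I_nI_v>0$, as in the examples below.

The two asymptotic fluids have admittances $Y_\alpha=n_\alpha y_\alpha/c_\alpha$, where $y_\alpha=[1-2\mu_\alpha(c_\alpha^2-v_\alpha^2)/\omega^2]^{1/2}$. The input populations define two temperatures,

$$
T_{\rm in}=\frac{c_{\rm U}(c_{\rm U}^2-v_{\rm U}^2)}{2(c_{\rm U}-v_{\rm U}y_{\rm U})},\qquad
T_*=\frac{2v_{\rm D}^2-c_{\rm D}^2}{v_{\rm D}q_0}\,T_H.\tag{10}
$$

With upper signs for the witness and lower signs for the partner, we find [SM IV]

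$$
\omega\,\Sigma_{{\rm HR},j}=\sqrt{\frac{Y_{\rm U}}{Y_{\rm D}}}\;\frac{(Y_{\rm U}-G)(Y_{\rm D}\pm G)\,T_{\rm in}+2G\,(Y_{\rm D}\mp Y_{\rm U})\,T_*}{(Y_{\rm U}+G)^2}+O(\epsilon).\tag{11}
$$

At leading order, the witness is therefore the stronger channel if and only if

$$
T_*<\frac{|Y_{\rm U}-G|}{2\max(Y_{\rm U},G)}\;T_{\rm in}.\tag{12}
$$

When a smooth profile with a single horizon is stretched, $T_H$ tends to zero with the surface gravity, and $G$ tends to the value of $n/c$ at the horizon [7]. Equation (12) then holds wherever $Y_{\rm U}\ne G$. In this low-frequency range, smoothing the horizon makes the witness dominant.

For the abrupt waterfall horizon [12] with uniform $\mu$, the witness dominates near $\omega_{\min}$. At a higher frequency its leading amplitude passes through zero while that of the partner does not. This happens for every Mach number [SM IV], so steepness does not guarantee comparable strengths.

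*Sign and shape of the traces.*—If either mean amplitude vanishes, Eq. (7) is nonnegative, as for any centered Gaussian state [13]. A smooth window overlapping the horizon, however, collects the coherent amplitude $w(0)\tilde\psi_0(k)$, where $\tilde\psi_0$ is the Fourier transform of the mean field. This amplitude acts as a local oscillator.

For $|\beta_{\rm U,D}|\gg1$ and windows much longer than the decay length, Eqs. (6) and (7) reduce to

$$
\delta g_2=2A\,\frac{\gamma\cos\vartheta+\Delta\sin\vartheta}{\gamma^2+\Delta^2},\qquad
A=\frac{\sqrt{|u_{\rm HR}u_j|}\,\big|\chi^{(s)}_{\rm HR}\chi^{(s')}_j\Sigma_{{\rm HR},j}\big|}{|\tilde\psi_0(k')\tilde\psi_0(k)|},\tag{13}
$$

where $\vartheta$ is the phase of $\beta_{\rm U}^*\beta_{\rm D}X$ at $\Delta=0$. This is a Fano profile of width $\gamma$, with lobes of both signs, like those reported in Ref. [3]. Its height is independent of the windows and scales as $1/n$ at fixed $gn$.

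The sign does not certify vacuum emission. A bath with $\bar n$ thermal photons per mode multiplies every symmetrized covariance by $1+2\bar n$, which leaves all signs in Eq. (13) unchanged. For large enough $\bar n$, the two detected modes have a positive Glauber $P$ function and are classical.

*Three-mode entanglement.*—Choose windows that give the three outgoing modes a common normalized envelope $h$, and let $\lambda=\int_0^\infty|h|^2e^{-\gamma\tau}d\tau$. By Eq. (5), their covariance is $\lambda\Sigma+(1-\lambda)\,\mathrm{diag}(\nu_j)$.

At $\lambda=1$, HR is entangled with the pair (down, dn) if and only if [SM V]

$$
\frac{R}{1+N_{\rm in}}+\frac{P}{1+N_{\rm p}}+\frac{B}{N_{\rm d}}>1.\tag{14}
$$

By continuity, this entanglement persists for windows sufficiently short compared with the decay length.

In the regime of Eq. (11), condition (14) always holds for small $\epsilon$. Yet if $Y_{\rm U}\neq Y_{\rm D}$, both the HR–dn and HR–down pairs are separable, for any windows. Discarding the witness then removes all Hawking entanglement. Pair entanglement is known to be fragile in closed condensates at finite temperature [6,7,14]; here it is lost with the bath in vacuum.

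The entanglement also has a finite range. An HR mode with $\lambda\le N_{\rm HR}/(1+N_{\rm HR})$ is separable from any finite set of downstream windowed modes, whatever the horizon. This covers every window lying beyond the distance

$$
d=\frac{|u_{\rm HR}|}{\gamma}\ln\Big(1+\frac1{N_{\rm HR}}\Big).\tag{15}
$$

For the photon mode $\psi_{\rm U}(v_{\rm U}+q_{\rm HR})$ with a purely upstream window, separability holds for $\lambda\le2N_{\rm HR}/(1+N_{\rm HR})$, and hence always when $N_{\rm HR}\geq1$.

*Discussion.*—Equations (5)–(7) reduce the momentum correlations of a lossy horizon to a stationary scattering problem. They show that the channel weights depend on the bath as well as on the horizon, and that the sign of a trace measures a phase relative to the mean field. They also prove, in a strong form, the conclusion of Ref. [3] that all three modes are needed to characterize entanglement.

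The results are asymptotic. They assume Bogoliubov theory, uniform loss, homogeneous outer regions and stability, which we have not proved for the specific examples. Equation (11) further requires a uniform current and small gaps on both sides, so it should not be applied directly to the flow simulated in Ref. [3]. We make no quantitative comparison with that simulation.

---

# Supplemental Material

## I. Scattering states

For real $\omega$, the equation $\mathcal L\varphi=\omega\varphi$ conserves the flux $\mathcal J=\mathrm{Im}(\varphi^\dagger\varphi')$. Outside the core, its wavevectors are the four roots of $(\omega-v_\alpha q)^2=\Omega^2$. Each real root defines a channel

$$e_l(x,\omega)=|u_l|^{-1/2}e^{i\theta_\alpha\sigma_z}e^{iq_lx}\chi_l,$$

which has flux $\eta_l\,\mathrm{sgn}\,u_l$ and satisfies $\frac12e_l^\dagger e_l=\nu_l/|u_l|$.

Complex roots occur in conjugate pairs, and each branch has as many right-movers as left-movers. Hence two solutions on each side are outgoing or decaying. We call $\omega$ regular if the roots are simple and no nonzero solution consists only of outgoing and decaying waves. All frequencies below are assumed regular.

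Near a regular frequency, the incoming amplitudes determine the bounded solution uniquely and smoothly in $\omega$. It has the form

$$
\varphi=\sum_l 1_l(x)\,A_l\,e_l+\rho,\qquad|\rho|\le Ce^{-\kappa|x|},\tag{S1}
$$

where $1_l$ is the indicator of the half-line of channel $l$ and $\kappa>0$. Flux conservation gives $S^{-1}=\eta S^\dagger\eta$. The same holds outside the Hawking band, with fewer channels.

## II. Covariance of windowed modes

**Exact representation.** Write $\Phi[f]=\int f^\dagger\sigma_z\Phi\,dx$. The stationary solution of Eq. (1) is

$$\Phi=\sqrt\gamma\int_0^\infty e^{-(i\mathcal L+\gamma/2)t}\,\Xi(-t)\,dt .$$

The symmetrized noise covariance is $\frac12$ times the identity, and $\mathcal L^\dagger\sigma_z=\sigma_z\mathcal L$. Therefore

$$
\tfrac12\langle\{\Phi[f_1],\Phi[f_2]^\dagger\}\rangle=\frac\gamma2\int_0^\infty e^{-\gamma t}\,\big(e^{i\mathcal Lt}f_1,\,e^{i\mathcal Lt}f_2\big)\,dt,\tag{S2}
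$$

where $(\cdot,\cdot)$ is the $L^2$ product.

We define $K$ as the supremum of Eq. (S2) over $f_1=f_2$ of unit norm, so that $\frac12\le K\le\frac12\sup_t\|e^{i\mathcal Lt}\|^2$. For a time-dependent function we write $\|F\|_\gamma^2=\frac\gamma2\int_0^\infty e^{-\gamma t}\|F_t\|^2dt$.

The mode (4) is $b_j=\eta_j\Phi[f]$ with $f=e_j\,h(x/u_j)$. For an outgoing channel we set $h(\tau)=0$ for $\tau<0$.

**An exact wave packet.** Let $\varphi$ be the state (S1) whose only outgoing wave has unit amplitude in channel $j$. Its incoming amplitudes are $A_l=(S^{-1})_{lj}$. Write $h(\tau)=(2\pi)^{-1/2}\int\hat h(\sigma)e^{i\sigma\tau}d\sigma$, fix a small interval $I$ around zero, and define

$$
\tilde f_t=\int_I\frac{d\sigma}{\sqrt{2\pi}}\,\hat h(\sigma)\,e^{i(\omega+\sigma)t}\varphi(x,\omega+\sigma),\qquad
f^0_t=e^{i\omega t}\sum_l1_lA_le_l\,h(t+x/u_l).
$$

By construction, $\tilde f_t=e^{i\mathcal Lt}\tilde f_0$ and $f_0^0=f$.

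The bounded variation and compact support of $W$ give

$$|\hat h|+L^{-1}|\hat h'|\le \frac{C\sqrt L}{1+L|\sigma|}.$$

The remainder $\rho$ thus contributes at most $C\int_I|\hat h|=O(L^{-1/2}\ln L)$ to the norm of $\tilde f_t$.

In channel $l$, change variables to $p=q_l(\omega+\sigma)-q_l(\omega)$, so that $\sigma=u_lp+O(p^2)$. Before restriction to the half-line, the spatial Fourier amplitudes of the two channel-$l$ terms differ by at most

$$\frac{C\sqrt L}{1+L|p|}\min\{1,\;|p|+(L+t)p^2\}.$$

The term $|p|$ comes from the smooth prefactors, $Lp^2$ from $\hat h$, and $tp^2$ from the phase. The bound also covers the part of $\hat h$ outside $I$. Plancherel's theorem yields

$$
\|\tilde f_t-f_t^0\|^2\le C\,\frac{\sqrt{L+t}}{L}.\tag{S3}
$$

At fixed $\gamma L$, it follows that

$$
\|e^{i\mathcal Lt}f-f^0_t\|_\gamma\le\sqrt K\,\|f-\tilde f_0\|+\|\tilde f_t-f_t^0\|_\gamma=O(\sqrt K\,L^{-1/4}).\tag{S4}
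$$

This is the only use of $K$. Since $\|f^0\|_\gamma=O(1)$, we may replace $e^{i\mathcal Lt}f$ by $f_t^0$ in Eq. (S2) with the same error.

**Overlaps.** Distinct channels on the same side have distinct wavevectors. Their overlap is $O(1/L)$ after one integration by parts. For two outgoing modes at frequency $\omega$, the remaining terms give

$$
\tfrac12(f^0_{i,t},f^0_{j,t})=\nu_i\delta_{ij}\int_t^\infty h_i^*h_j\,d\tau+\sum_{l\ \rm incoming}\nu_l\,(S^{-1})^*_{li}(S^{-1})_{lj}\int_0^th_i^*h_j\,d\tau+O(1/L).
$$

The sum over $l$ equals $\eta_i\eta_j\Sigma_{ij}$. Multiplying by $\eta_i\eta_j\gamma e^{-\gamma t}$ and integrating over $t$ proves Eq. (5).

For an incoming mode, $h$ is supported on $\tau<0$, and we use the state (S1) with a single incoming wave. The packet $f^0_t$ then recedes from the horizon. Its variance is $\nu_j\int|h|^2$. It is uncorrelated with outgoing modes in the limit, because the envelopes have disjoint supports.

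Finally, consider two distinct fixed frequencies. The overlap is $e^{i(\omega'-\omega)t}$ times a bounded function with Lipschitz constant $O(1/L)$. Integration by parts in $t$ makes its contribution to Eq. (S2) $O(1/L)$, so such modes are also uncorrelated in the limit. In particular $\langle b_ib_j\rangle\to0$, since $b_j^\dagger$ has frequency $-\omega$.

## III. From the covariance to $g_2$

The completeness relation $\sum_\pm\pm\chi^\pm(\chi^\pm)^T\sigma_z=1$ gives

$$\int_\alpha dx\;w\,e^{-iqx}e^{-i\theta_\alpha\sigma_z}\Phi=\chi^+b^++\chi^-b^-,$$

where $b^\pm$ are the modes (4) on the two branches. Each photon mode $\int we^{-ikx}\delta\psi\,dx$ is therefore a sum of four such modes, two on each half-line.

Let $a_{\rm U}$ be $\psi_{\rm U}(k')$ for $s=+$ and its adjoint for $s=-$. Define $a_{\rm D}$ in the same way with $s'$. Then $a_{\rm U}$ contains $e^{is\phi_{\rm U}}\chi_{\rm HR}^{(s)}b_{\rm HR}$, and $a_{\rm D}$ contains $e^{is'\phi_{\rm D}}\chi_j^{(s')}b_j$.

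Away from crossings, this is the only pair of constituents with equal or opposite frequencies. By Sec. II, $\langle\delta a_{\rm U}\delta a_{\rm D}^\dagger\rangle\to X$ and $\langle\delta a_{\rm U}\delta a_{\rm D}\rangle\to0$. Commutators between the two photon modes are $O(1/L)$ for $k\neq k'$. Wick's theorem now gives Eq. (7).

For a Hann or smoother window and $k\ne v_{\rm U},v_{\rm D}$, two integrations by parts give

$$\int we^{-ikx}\psi_0\,dx=w(0)\tilde\psi_0(k)+O(L^{-3/2}).$$

As $\gamma L\to\infty$, the integral in Eq. (6) is asymptotic to $w_{\rm U}(0)w_{\rm D}(0)/(\gamma+i\Delta)$. For large $|\beta_{\rm U,D}|$, Eq. (7) becomes $2\,\mathrm{Re}[X/(\beta_{\rm U}\beta_{\rm D}^*)]$, which is Eq. (13).

## IV. Channel strengths

**Exact identity.** Pseudo-unitarity gives

$$\Sigma\eta\Sigma=S\,\mathrm{diag}(\nu_{\rm in}^2,\nu_{\rm p}^2,-\nu_{\rm d}^2)\,S^\dagger .$$

Its first diagonal entry reads

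$$
|\Sigma_{\rm HR,dn}|^2-|\Sigma_{\rm HR,down}|^2=(R\nu_{\rm in}+P\nu_{\rm p}+B\nu_{\rm d})^2-(R\nu_{\rm in}^2+P\nu_{\rm p}^2-B\nu_{\rm d}^2).
$$

Multiplying the last bracket by $R+P-B=1$ and expanding gives Eq. (8).

**Low-frequency modes.** We extend the gapless matching calculation of Ref. [7] to $\mu\neq0$. The effective velocity of that work is related to $G$ by $v_{\rm eff}^2=nv/G$.

Write $\varphi=\big(\psi_0(a+i\Theta),\,\psi_0^*(a-i\Theta)\big)^T$, and set $M=i\omega\Theta$ and $J=n\Theta'+2nva$. The mode equation is exactly

$$
\begin{aligned}
&M'=i\omega\,(J/n-2va),\qquad J'=2n\,\big(i\omega a+\mu M/(i\omega)\big),\\
&-\frac{(na')'}{2n}+\big[2(c^2-v^2)+\mu\big]a=M-\frac{vJ}{n}.
\end{aligned}\tag{S5}
$$

The flux is $\mathcal J=(2/\omega)\,\mathrm{Re}(M^*J)+2n\,\mathrm{Im}(a^*a')$.

As a first-order system for $(M,J,a,na')$, Eq. (S5) is polynomial in $\epsilon$. At $\epsilon=0$, $M$ and $J$ are constant. The outer regions then have two simple exponents $\pm2\sqrt{c_\alpha^2-v_\alpha^2}$ and a semisimple double exponent zero.

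The simple exponents describe waves with $M=J=0$. They are evanescent upstream. Downstream they are the incoming waves p and d, with $a=a_\pm e^{\pm iq_0x}$, and they have unit flux when $2n_{\rm D}q_0|a_\pm|^2=1$.

The double exponent splits at first order in $\epsilon$. Inserting $a=(M-vJ/n)/[2(c^2-v^2)]$ into the first line of Eq. (S5) gives two long waves,

$$
J=\pm Y_\alpha M,\qquad q=\omega\,\frac{\pm c_\alpha y_\alpha-v_\alpha}{c_\alpha^2-v_\alpha^2}.\tag{S6}
$$

Upper signs describe in and down, and lower signs describe HR and dn. Their flux-normalized amplitudes are $A_l=\sqrt{2Y_\alpha/\omega}\,M_l$. Because $y_\alpha\ne0$, the splitting is nondegenerate and all four eigenvectors are analytic in $\epsilon$.

**Matching.** At $\epsilon=0$, constancy of $M$ and $J$ gives

$$
\begin{aligned}
M&=M_{\rm in}+M_{\rm HR}=M_{\rm down}+M_{\rm dn},\\
J&=Y_{\rm U}(M_{\rm in}-M_{\rm HR})=Y_{\rm D}(M_{\rm down}-M_{\rm dn}).
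\end{aligned}\tag{S7}
$$

The Wronskian $\mathcal W=n(za'-z'a)$ vanishes at $-\infty$ and obeys $\mathcal W'=-2z(nM-vJ)$. Downstream it is a constant $\mathcal W_0$, due to the waves p and d, plus a sinusoid of zero mean. Hence

$$
\mathcal W_0=-2(I_nM-I_vJ)=-2I_v\big[(G+Y_{\rm U})M_{\rm HR}+(G-Y_{\rm U})M_{\rm in}\big].\tag{S8}
$$

With no incoming wave, Eqs. (S7) and (S8) force all $M_l$ to vanish. Then $a\propto z$, which must also vanish because $z$ contains incoming waves. The matching problem is thus invertible at $\epsilon=0$, and its solution is analytic for small $\epsilon$.

A unit-flux wave p or d has $|\mathcal W_0|^2=n_{\rm D}q_0/2$. Up to $O(\epsilon)$, Eq. (S8) gives

$$
S_{\rm HR,in}=r\equiv\frac{Y_{\rm U}-G}{Y_{\rm U}+G},\qquad \omega P=\omega B=(1-r^2)\,T_H .\tag{S9}
$$

At leading order, Eq. (S7) gives

$$
A_{\rm down,dn}=\frac{(Y_{\rm D}\pm Y_{\rm U})A_{\rm in}+(Y_{\rm D}\mp Y_{\rm U})A_{\rm HR}}{2\sqrt{Y_{\rm U}Y_{\rm D}}}.\tag{S10}
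$$

**Populations.** For the channel in, $E\to c_{\rm U}^2$ and $\Omega=\omega-v_{\rm U}q$, so Eq. (S6) gives $\omega\nu_{\rm in}\to T_{\rm in}$. For p and d, $E\to2v_{\rm D}^2-c_{\rm D}^2$ and $\Omega\to v_{\rm D}q_0$, so $(\nu_{\rm p}+\nu_{\rm d})T_H\to T_*$.

Equation (3) is the covariance of the outgoing amplitudes when the incoming ones are independent with variances $\nu_l$. The covariance of $(A_{\rm HR},A_{\rm in})$ is then

$$
\frac1\omega\begin{pmatrix}r^2T_{\rm in}+(1-r^2)T_*&rT_{\rm in}\\ rT_{\rm in}&T_{\rm in}\end{pmatrix}+O(1).\tag{S11}
$$

Combining Eqs. (S10) and (S11) proves Eq. (11).

Let $Q_{\rm down}$ and $Q_{\rm dn}$ be the numerators of the main fraction in Eq. (11). They satisfy

$$
\begin{aligned}
Q_{\rm dn}-Q_{\rm down}&=2G\,[2Y_{\rm U}T_*-(Y_{\rm U}-G)T_{\rm in}],\\
Q_{\rm dn}+Q_{\rm down}&=2Y_{\rm D}\,[2GT_*+(Y_{\rm U}-G)T_{\rm in}].
\end{aligned}
$$

The product of these expressions is negative exactly under condition (12). The two square brackets have a positive sum, so $Q_{\rm down}$ and $Q_{\rm dn}$ never vanish together.

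**Waterfall.** Take $g=n_{\rm U}=1$ and $v_{\rm U}=m\in(0,1)$. The density is $1-(1-m^2)\,\mathrm{sech}^2(\sqrt{1-m^2}\,x)$ for $x<0$ and $m^2$ for $x>0$ [12]. Hence $q_0^2=4(1-m^4)/m^2$.

Before normalization, $z=n'/n$ for $x<0$, which is the translation mode. For $x>0$, $z=z'(0)\sin(q_0x)/q_0$, with $z'(0)=2(1-m^2)^2/m^2$. Integration gives

$$
\int nz\,dx=-\frac{(1-m^2)(2+m^2)}{2(1+m^2)},\qquad \int vz\,dx=-\frac{(1-m^2)(1+2m^2)}{2m(1+m^2)} .
$$

After normalization,

$$
G=\frac{m(2+m^2)}{1+2m^2},\qquad T_H=\frac{(1-m^4)^{3/2}}{2(2+m^2)(1+2m^2)},
$$

which reproduces the known waterfall temperature [12]. It follows that

$$T_*=\frac{(2-m^4)(1-m^4)}{4(2+m^2)(1+2m^2)}<\frac{1-m^2}{4}.$$

Near threshold, $Y_{\rm U}\to0$ and $T_{\rm in}\to(1-m^2)/2>2T_*$. Condition (12) therefore holds, and $Q_{\rm down}<0$.

For $\omega/\omega_{\min}\to\infty$, one has $Y_{\rm U}\to1$, $Y_{\rm D}\to m$ and $T_{\rm in}\to(1+m)/2$, so

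$$
Q_{\rm down}\to\frac{m(1-m)(1+m^2)}{2(1+2m^2)^2}\Big[3(1+m^3)-(1-m^2)(2-m^4)\Big]>0 .
$$

By continuity, $Q_{\rm down}$ vanishes at an intermediate frequency.

## V. Entanglement

All statements concern the limiting Gaussian state of Sec. II.

**One mode against two.** A Gaussian state of one mode against several is separable if and only if its partial transpose is positive [15]. Transposing HR amounts to reversing the sign of its commutator. The condition is therefore $\Sigma\pm\tilde\eta/2\ge0$, with $\tilde\eta=\mathrm{diag}(-1,1,-1)$.

Let $\zeta$ be the first column of $S^{-1}$. Its entries have squared moduli $R$, $P$ and $B$, and

$$
\begin{aligned}
\Sigma-\tilde\eta/2&=S\big[\mathrm{diag}(N_{\rm in},N_{\rm p},1+N_{\rm d})+\zeta\zeta^\dagger\big]S^\dagger,\\
\Sigma+\tilde\eta/2&=S\big[\mathrm{diag}(1+N_{\rm in},1+N_{\rm p},N_{\rm d})-\zeta\zeta^\dagger\big]S^\dagger .
\end{aligned}
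$$

The first matrix is always positive. For $\mathcal D>0$, one has $\mathcal D\ge\zeta\zeta^\dagger$ exactly when $\zeta^\dagger\mathcal D^{-1}\zeta\le1$. Applied to the second matrix, this proves Eq. (14). As $\epsilon\to0$, $B$ diverges by Eq. (S9) while $N_{\rm d}$ stays finite, so the condition holds.

**Pairs.** The normally ordered covariance of a pair is the corresponding $2\times2$ block of $\Sigma-\frac12$. For HR–down, this block is a Gram matrix of two annihilation operators and is nonnegative.

For HR–dn, Eqs. (S10) and (S11) show that $\omega$ times this block tends to a matrix with positive diagonal and determinant

$$\frac{(Y_{\rm D}-Y_{\rm U})^2}{4Y_{\rm U}Y_{\rm D}}\,(1-r^2)\,T_*T_{\rm in}.$$

The block is thus positive for small $\epsilon$ if $Y_{\rm U}\ne Y_{\rm D}$. Equation (5) preserves nonnegativity for any envelopes. Both pairs therefore have a positive $P$ function and are separable.

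**Range.** The covariance (5) is realized by

$$b_j=\int_0^\infty h_j^*(\tau)\Big[e^{-\gamma\tau/2}Z_j(\tau)+\sqrt{1-e^{-\gamma\tau}}\,\xi_j(\tau)\Big]d\tau .$$

Here $Z$ is a white bosonic field of covariance $\Sigma$, and the $\xi_j$ are independent thermal fields of occupation $N_j$. No downstream mode contains $\xi_{\rm HR}$.

Writing $N=N_{\rm HR}$, the HR mode is thus the output of a local phase-insensitive channel with gain $\lambda$ that adds $(1-\lambda)N$ noise quanta. Such a channel breaks entanglement when the added noise is at least the gain, because it can then be implemented by heterodyne measurement and preparation [16]. This gives $\lambda\le N/(1+N)$. A window beyond $d$ has $\lambda\le e^{-\gamma d/|u_{\rm HR}|}$, which proves Eq. (15).

Up to a phase, the fluctuating part of the photon mode is $\sqrt{1+N}\,b_{\rm HR}-\sqrt N\,b^-$. The mode $b^-$ has group velocity $2v_{\rm U}-u_{\rm HR}>0$. It is therefore incoming, has occupation $N$, and is uncorrelated with HR and with the downstream modes.

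The total gain is $(1+N)\lambda$, and the added noise is $N(1+N)(2-\lambda)$. The noise is at least the gain exactly when $\lambda\le2N/(1+N)$.
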